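\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tM}{\widetilde{M}}

\title{Forced and Inaudible Riemannian Symmetries}
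\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every compact Lie group $G$ acts faithfully on a closed connected manifold $M$ in such a way that \emph{every} invariant Riemannian metric, and not just a generic one, has isometry group exactly $G$. Moreover, no metric on $M$, invariant or not, has an isometry group of larger dimension or rank. Both statements hold for compact Lie groups of homeomorphisms. The Laplace spectrum behaves in the opposite way: any finite list of compact Lie groups occurs as the full isometry groups along a single isospectral deformation of positively curved metrics on a lens space.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 57S15; 57S10; 58D19; 58J53

\section{Introduction}

A realization problem asks for an object of a specified kind whose symmetry group has been chosen in advance. For isometry groups, the known answers come in three strengths.

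\begin{enumerate}[(1)]\itemsep=0pt
\item \emph{Some metric works.}
 \begin{itemize}\itemsep=0pt
 \item Finite groups are realized by finite graphs~\cite{frucht}, and compact metrizable groups by compact metric spaces~\cite{mell}.
 \item Lie groups are realized by distance functions on manifolds~\cite{niem}.
 \item Compact Lie groups are realized by closed Riemannian manifolds~\cite{bd,sz}.
 \end{itemize}
\item \emph{Most metrics work.}
 \begin{itemize}\itemsep=0pt
 \item A generic metric on a closed manifold of dimension $\ge 2$ has no symmetry~\cite{ebin}.
 \item Chirvasitu~\cite{ch1} took up the equivariant version. In its corrected and sharpened form~\cite{ch2}, his theorem says that for a free action of a compact Lie group $G$ on a closed connected manifold $M$ with $\dim M/G\ge 2$, an open dense set of invariant metrics have isometry group $G$.
 \end{itemize}
\item \emph{All invariant metrics work, and no other metric does better.}
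 \begin{itemize}\itemsep=0pt
 \item Every finite group $G$ is the isometry group of a closed hyperbolic manifold of any given dimension $\ge 3$~\cite{bl}. By Mostow rigidity and a theorem of Borel, every compact Lie group acting faithfully on that manifold embeds in $G$; see~\cite{cr,clw}.
 \end{itemize}
\end{enumerate}

In (1) and (2) the unwanted symmetries are removed by adjusting the metric, whereas in (3) the topology excludes them. The argument for (3) cannot reach general compact Lie groups, since the only compact connected Lie groups that act faithfully on closed aspherical manifolds are tori. This suggests the following problem.

\begin{Question}\label{qu:main}
Does every compact Lie group $G$ act on a closed manifold so that all invariant metrics have isometry group $G$, while no metric has an isometry group of larger dimension?
\end{Question}

The closest result we know of for non-abelian connected groups is Hauschild's theorem~\cite{haus} that compact Lie groups acting faithfully on the flag manifold $G/T$ have dimension at most $\dim G$. That manifold does not answer the question: the center of $G$ acts trivially on it, and the Weyl group provides additional isometries of the standard metric. Our main result is an affirmative answer for all $G$, connected or not.

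\begin{Theorem}\label{th:A}
Let $G$ be a compact Lie group. In every sufficiently large dimension there is a closed connected manifold $M$ with a faithful smooth $G$-action such that
\begin{enumerate}[$(a)$]\itemsep=0pt
\item every $G$-invariant Riemannian metric on $M$ has isometry group exactly $G$;
\item every Riemannian metric $g$ on $M$ satisfies
\[
\dim\Isom(g)\le \dim G\qquad\text{and}\qquad \rank\Isom(g)\le\rank G.
\]
\end{enumerate}
\end{Theorem}

Topology can therefore single out any prescribed group. One may ask how much of the group is retained by the Laplace spectrum, given that the eigenspaces are representations of it. Isospectral manifolds are known to be able to differ in their symmetries: one may be homogeneous and the other not~\cite{szabo}, and isospectral flat manifolds may have different first Betti numbers, hence isometry groups of different dimensions~\cite{mr}. We show that the isometry groups of isospectral metrics satisfy no relation at all.

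\begin{Theorem}\label{th:B}
Let $G_1,\dots,G_r$ be compact Lie groups. There is a lens space with a smooth path $g_t$, $1\le t\le r$, of mutually isospectral metrics of positive sectional curvature such that $\Isom(g_i)\cong G_i$ for $i=1,\dots,r$.
\end{Theorem}

For instance, a metric with isometry group $E_8$ can be deformed to one with no symmetry without moving any eigenvalue or changing any multiplicity.

Section~\ref{se:prel} collects the facts we need about coverings and Weyl groups. Section~\ref{se:max} proves Theorem~\ref{th:max}, which is Theorem~\ref{th:A} for continuous actions. The idea is to build finite subgroups of $G$ into the deck group of a covering of $M$. A connected group acting on $M$ must commute with them upstairs, and this lets us compare its roots with those of $G$. Section~\ref{se:iso} is independent of Section~\ref{se:max}. It derives Theorem~\ref{th:B} from Theorem~\ref{th:family}, which realizes any representation of a compact Lie group, with all its orbits and stabilizers, as an isospectral family. Neither section uses the genericity theorems in (2).

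\section{Preliminaries}\label{se:prel}

Actions are continuous unless called smooth. For a compact Lie group $G$ we write $G_0$ for its identity component. Cohomology is \v{C}ech cohomology, and $Y_D=ED\times_DY$ is the Borel construction of a $D$-space $Y$. Our references for transformation groups are~\cite{bred,hsiang}. We often use the \emph{chain condition}: an intersection of closed subgroups of a compact Lie group equals the intersection of finitely many of them.

\begin{Lemma}\label{le:lift}
Let a compact Lie group $K$ act on a manifold $M$, and let $P\to M$ be a connected regular covering whose deck group $\Delta$ has trivial center. Suppose that either
\begin{itemize}\itemsep=0pt
\item $K$ is connected, or
\item $K$ preserves the kernel of $\pi_1(M)\to\Delta$, and $\Out(\Delta)=1$.
\end{itemize}
Then the action lifts uniquely to an action on $P$ commuting with $\Delta$.
\end{Lemma}
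\begin{proof}
Each $k\in K$ has a lift commuting with $\Delta$. In the first case we lift a path from $1$ to $k$, and in the second we correct an arbitrary lift by a deck transformation. Such a lift is unique because the center is trivial, so these lifts form an action. It is continuous by homotopy lifting.
\end{proof}

The singular set of an oriented orbifold has codimension $\ge 2$. Hence the underlying space of a closed connected oriented $m$-orbifold $Y$ has $H^m(Y;\F_p)\cong\F_p$.

\begin{Definition}
Let $Y$ be such an orbifold, $p$ a prime and $\Delta$ a discrete group. A principal $\Delta$-bundle $P\to Y$ over the underlying space is \emph{$p$-essential} if $H^m(B\Delta;\F_p)\to H^m(Y;\F_p)$ is onto.
\end{Definition}

\begin{Lemma}\label{le:ess}
Let $P\to Y$ be $p$-essential. Let an elementary abelian $p$-group $D$ act on $P$, commuting with $\Delta$ and preserving the singular set of $Y$.
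\begin{enumerate}[$(a)$]\itemsep=0pt
\item If $c\in D$ acts non-trivially on $Y$, then $cy=\delta y$ for some $y\in P$ and some $\delta\in\Delta$ of order~$p$.
\item There are $y\in P$ and a homomorphism $\lambda\colon D\to\Delta$ with $cy=\lambda(c)y$ for all $c\in D$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Coefficients are in $\F_p$.

$(a)$ An equation $cy=\delta y$ implies $\delta^p=1$. So if the conclusion fails, $\Delta$ acts freely and properly on $P/\langle c\rangle$, and the bundle is pulled back from $Y/\langle c\rangle$. It thus suffices to show that $H^m(Y/\langle c\rangle)\to H^m(Y)$ is zero.

Let $\Sigma\subset Y$ be the union of the singular set and the fixed set of $c$. The regular part of $Y$ is a connected manifold, so $\Sigma$ is nowhere dense by Newman's theorem~\cite[Section~III.9]{bred}. Hence $\Sigma$ and $\Sigma/\langle c\rangle$ have dimension $<m$. It follows that $H^m(Y/\langle c\rangle)$ is spanned by compactly supported classes of small open disks in the manifold $(Y\setminus\Sigma)/\langle c\rangle$. The pullback of such a class has the form $\sum_{i=0}^{p-1}(c^i)^*u$ with $u\in H^m(Y)\cong\F_p$. Since $c$ acts trivially on this group, the sum is $pu=0$.

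$(b)$ The bundle extends to the principal $\Delta$-bundle $P_D\to Y_D$, so a generator of $H^m(Y)$ extends to a class $u\in H^m(Y_D)$. No differential enters the top row of the Serre spectral sequence of $Y_D\to BD$. Therefore no non-zero element of $H^*(BD)$ annihilates $u$. By the localization theorem~\cite{hsiang}, $D$ fixes a point of $Y$. Take $y$ above that point.
\end{proof}

Now let $G_0$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. For a prime $\ell>3$ put
\[
A:=\{t\in T\mid t^\ell=1\}.
\]
We regard $A$ as an $\F_\ell$-vector space, namely the reduction of the cocharacter lattice of $T$ modulo $\ell$. The ring $H^*(BA;\F_\ell)$ is the tensor product of the exterior algebra on $H^1$ with the algebra $\mathcal P$ of polynomials on $A$, in which linear forms have cohomological degree $2$. The subalgebra $\mathcal P$ is the isomorphic image of $H^*(BT;\F_\ell)$.

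\begin{Lemma}\label{le:weyl}
\begin{enumerate}[$(a)$]\itemsep=0pt
\item Roots restrict to non-zero linear forms on $A$, and two non-proportional roots restrict to linearly independent forms.
\end{enumerate}
If moreover $\ell>|W|$, then the following hold.
\begin{enumerate}[$(a)$]\itemsep=0pt\setcounter{enumi}{1}
\item The $W$-invariant polynomials of degree $\le|W|$ separate the $W$-orbits in $A$.
\item The pointwise stabilizer in $W$ of a subset of $A$ is generated by the reflections in the roots that are trivial on that subset.
\item The map $H^*(BA;\F_\ell)\to H^*(G_0/A;\F_\ell)$ induced by the bundle $G_0\to G_0/A$ is onto, and it kills the homogeneous $W$-invariant polynomials of positive degree.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ A root pairs to $2$ with its coroot. For two non-proportional roots, the matrix of pairings with their coroots has determinant $1$, $2$, $3$ or $4$.

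$(b)$ An $\F_\ell$-vector space is not a union of $|W|$ proper subspaces. So if $a'\notin Wa$, there is a linear form $\mu$ with $\mu(a')\ne\mu(wa)$ for all $w$. The elementary symmetric functions of the $\mu\circ w$ then cannot all agree at $a$ and $a'$.

$(c)$ Let $W'$ be the stabilizer. By averaging, $W'$-fixed vectors of $A$ lift to $W'$-fixed cocharacters. Hence $W'$ is also the pointwise stabilizer of a set of cocharacters, and such stabilizers are generated by reflections. Finally, the reflection in $\alpha$ fixes $a\in A$ exactly when $\alpha(a)=1$.

$(d)$ As $\ell\nmid|W|$, the ring $H^*(G_0/T;\F_\ell)$ is the quotient of $\mathcal P$ by the ideal generated by the invariants of positive degree~\cite{borel,dem}. The classes in $H^1(BA;\F_\ell)$ restrict to generators of the cohomology ring of the fiber $T/A$ of $G_0/A\to G_0/T$. Now apply the Leray--Hirsch theorem.
\end{proof}

\section{Maximal actions}\label{se:max}

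\begin{Definition}
A faithful action of a compact Lie group $G$ on a manifold is \emph{maximal} if it does not extend to a faithful action of a compact Lie group properly containing $G$.
\end{Definition}

The most convenient actions for realizing $G$ by a generic metric are far from maximal.

\begin{Example}
Let $G\ne1$ be connected and let it act on $G\times N$ by left translations. The product of a bi-invariant metric on $G$ with any metric on $N$ is also invariant under right translations and inversion. No choice of $N$ repairs this.
\end{Example}

The isometry group of a closed Riemannian manifold is a compact Lie group, so Theorem~\ref{th:A} is a special case of the following.

\begin{Theorem}\label{th:max}
Let $G$ be a compact Lie group. For all sufficiently large $n$ there is a closed connected manifold $M$ of dimension $n+\dim G$ with the following properties.
\begin{enumerate}[$(a)$]\itemsep=0pt
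\item It carries a maximal smooth $G$-action, with finite stabilizers that are generically trivial.
\item Every compact Lie group $K$ acting faithfully on $M$ has $\dim K\le\dim G$ and $\rank K\le\rank G$.
\end{enumerate}
\end{Theorem}

We first construct $M$, then prove $(b)$, and then use $(b)$ to prove $(a)$. Throughout, $T$ and $W$ are a maximal torus and the Weyl group of $G_0$.

\begin{Notation}\label{not:finite}
We fix some finite subgroups of $G$.
\begin{itemize}\itemsep=0pt
\item Let $\Phi\subset N_G(T)$ be a finite subgroup mapping onto $N_G(T)/T$. It exists because the extension class of $N_G(T)$ has finite order, and hence comes from a finite subgroup of the divisible group $T$. Then $\Phi$ meets every component of $G$, and $\Phi\cap G_0$ maps onto $W$.

\item Let $\alpha_1,\dots,\alpha_s$ be the roots. Choose finite subgroups $\Phi_i\subset G_0$ whose centralizers satisfy
\begin{equation}\label{eq:cent}
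Z_{G_0}(\Phi_i)\subset\ker\alpha_i\subset T,\qquad 1\le i\le s.
\end{equation}
To find them, let $L_i$ be the centralizer in $G_0$ of the torus $(\ker\alpha_i)_0$. It is connected, its center is $\ker\alpha_i$, and $L_i/\ker\alpha_i\cong\SO(3)$. By the chain condition, some finite subgroup of that torus also has centralizer $L_i$. Multiply this subgroup by the preimage in $[L_i,L_i]$ of the octahedral group. Since the octahedral group has trivial centralizer in $\SO(3)$, the product satisfies~\eqref{eq:cent}.

\item Let $\ell$ be a prime larger than $3,|\Phi|,|\Phi_1|,\dots,|\Phi_s|$. In particular $\ell>|W|$. Let $A\subset T$ be as in Lemma~\ref{le:weyl}, and put $\Phi_0:=A\rtimes\Phi\subset G$.
\end{itemize}
\end{Notation}

Fix $n\ge 2+2\max_{0\le i\le s}|\Phi_i|$. Let each $\Phi_i$ act on $\Z^n$ as two copies of its regular representation plus a trivial summand. This action is faithful and preserves orientation, and it defines a crystallographic group
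\[
\Gamma_i:=\Z^n\rtimes\Phi_i,\qquad 0\le i\le s.
\]
By~\cite[Theorem~1.1 and Section~5.3]{bl} there is a closed orientable hyperbolic $n$-manifold $Q$ with trivial isometry group. Its fundamental group $\Pi$ is torsion-free and has trivial center, and $\Out(\Pi)=1$ by Mostow rigidity.

Form the oriented connected sum of the orbifolds $\R^n/\Gamma_0,\dots,\R^n/\Gamma_s$ and $Q$. We attach every summand to the first one, using small balls of regular points that avoid the images of the origins. The orbifold fundamental group of the sum is
\[
\Gamma=\Gamma_0*\Gamma_1*\dots*\Gamma_s*\Pi.
\]
Its universal cover $X$ is a manifold. It is glued, in the pattern of a tree, from copies of Euclidean or hyperbolic $n$-space with locally finite families of disjoint balls removed. Consequently:
\begin{itemize}\itemsep=0pt
\item $X$ is $(n-2)$-connected;
\item $\Gamma$ acts on $X$ properly and cocompactly, preserving orientation;
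\item the points with trivial stabilizer form a connected dense open set;
\item there are points $x_0,\dots,x_s\in X$ with stabilizers $\Phi_0,\dots,\Phi_s$.
\end{itemize}

Let $\rho\colon\Gamma\to G$ be the projection onto $\Phi_i$ on each $\Gamma_i$, and trivial on $\Pi$. Finite subgroups of a free product are conjugate into the factors, so $\rho$ is injective on them. Hence the action
\[
\gamma\cdot(g,x):=\big(g\rho(\gamma)^{-1},\gamma x\big)
\]
of $\Gamma$ on $G\times X$ is free. Our manifold is
\[
M:=(G\times X)/\Gamma,
\]
with $G$ acting by left translations. The stabilizer of $[g,x]$ is $g\rho(\Gamma_x)g^{-1}$, which is finite and generically trivial. Since $\rho(\Gamma)$ meets every component of $G$, we also have
\[
M=\tM/\Lambda,\qquad\text{where}\quad \tM:=G_0\times X,\quad \Lambda:=\rho^{-1}(G_0).
\]
In particular $M$ is closed, connected and orientable.

The map $\Gamma\to G/G_0$ factors through $\Gamma_0$. So if $R\subset\Phi$ is a set of representatives for $G/G_0$ containing $1$, then
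\begin{equation}\label{eq:free}
\Lambda=\Lambda_0*\Big(\mathop{\ast}_{\varphi\in R}\varphi(\Gamma_1*\dots*\Gamma_s*\Pi)\varphi^{-1}\Big),\qquad
\Lambda_0:=\Z^n\rtimes(\Phi_0\cap G_0).
\end{equation}
Correspondingly, $X/\Lambda$ is the connected sum of $\R^n/\Lambda_0$ with $|R|$ copies of each of the other summands. Being a non-trivial free product, $\Lambda$ has trivial center. From now on $A$ and $\Phi\cap G_0$ act on $\tM$ as subgroups of $\Lambda_0$, that is, by deck transformations.

\begin{Lemma}\label{le:Lambda}
\begin{enumerate}[$(a)$]\itemsep=0pt
\item Every finite $\ell$-subgroup of $\Lambda$ is conjugate in $\Lambda$ to a subgroup of $A$.
\item There is a finite-index subgroup $\Lambda_1\subset\Lambda$ such that $\tM\to\tM/\Lambda_1$ is $\ell$-essential.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ Only the factor $\Lambda_0$ in~\eqref{eq:free} can contain $\ell$-torsion. A finite $\ell$-subgroup of $\Lambda_0$ projects isomorphically onto some $A'\subset A$. It is conjugate to $A'$ because $H^1(A';\Z^n)=0$, as is true for every permutation module.

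$(b)$ Collapse all summands of $X/\Lambda$ other than $\R^n/\Lambda_0$. This induces the retraction $r\colon\Lambda\to\Lambda_0$ that kills the other free factors, and it lifts to an $r$-equivariant map $X\to\R^n$. Put
\[
\Lambda_1:=r^{-1}(\Z^n\rtimes A),\qquad M_1:=\tM/r^{-1}(\Z^n).
\]
Then $A$ acts freely on $M_1$ with quotient $\tM/\Lambda_1$, and we have an $A$-equivariant map $f\colon M_1\to\R^n/\Z^n$. The preimage of $0$ is the single copy $G_0\times\{x_0\}$ of $G_0$, on which $A$ acts by right translations, and $f$ is a submersion near it.

The Borel construction $(\R^n/\Z^n)_A$ is a classifying space for $\Z^n\rtimes A$. The map
\[
\tM/\Lambda_1\simeq(M_1)_A\longrightarrow(\R^n/\Z^n)_A
\]
induced by $f$ factors up to homotopy through $B\Lambda_1$, by way of $r$. Let $\tau$ be the mod $\ell$ equivariant Thom class of the fixed point $0$. Its pullback is Poincar\'e dual to the submanifold $G_0/A\subset\tM/\Lambda_1$. By Lemma~\ref{le:weyl}$(d)$ there is $z\in H^{\dim G}(BA;\F_\ell)$ with non-zero value on $G_0/A$. So $\tau z$ pulls back to a non-zero class of top degree.
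\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}: dimension and rank]
We may assume that $K$ is connected. By Lemma~\ref{le:lift} it acts on $\tM$, commuting with $\Lambda$. Let $T_K$ be a maximal torus of $K$ and let $D:=\{t\in T_K\mid t^\ell=1\}$. Call $a\in A$ a \emph{type} of $c\in D$ if
\[
cy=ay\qquad\text{for some }y\in\tM.
\]

\begin{Claim}\label{cl:types}
Any two types of the same element $c\in D$ lie in one $W$-orbit.
\end{Claim}

\noindent{\bf Deducing the bounds from the claim.} Apply Lemma~\ref{le:ess} to $\tM\to\tM/\Lambda_1$, and use Lemma~\ref{le:Lambda}$(a)$ to conjugate the resulting deck transformations into $A$. Part $(b)$ of Lemma~\ref{le:ess} gives $y\in\tM$ and a linear map $\lambda\colon D\to A$ with
\[
cy=\lambda(c)y\qquad\text{for all }c\in D.
\]
Part $(a)$ shows that every $c\ne1$ has a non-trivial type, because $c$ acts non-trivially on $M$ and hence on $\tM/\Lambda_1$. By the claim, all types of such a $c$ are non-trivial. Thus $\lambda$ is injective, and $\rank K\le\rank G$.

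Next let $\beta$ be a root of $K$, and let $k\in N_K(T_K)$ represent the reflection $s_\beta$. For $c\in D$ we have $c\,k^{-1}y=\lambda(s_\beta c)\,k^{-1}y$, so $\lambda(s_\beta c)$ is a type of $c$. By the claim, $D$ is the union of the subspaces
\[
\{c\in D\mid\lambda(s_\beta c)=w\lambda(c)\},\qquad w\in W.
\]
Since $\ell>|W|$, one of them is all of $D$. In other words, $\lambda\circ s_\beta=w\circ\lambda$ for some $w\in W$.

This $w$ fixes the hyperplane $\lambda(D\cap\ker\beta)$ of $\lambda(D)$ pointwise, but does not fix all of $\lambda(D)$. By Lemma~\ref{le:weyl}$(c)$, some root $\alpha$ of $G_0$ is trivial on that hyperplane but not on $\lambda(D)$. So the linear form $\alpha\circ\lambda$ is a non-zero multiple of $\beta|_D$. By Lemma~\ref{le:weyl}$(a)$, applied to $K$, the pair $\pm\alpha$ determines the pair $\pm\beta$. Hence $K$ has at most as many roots as $G_0$. The dimension of a compact Lie group is its rank plus the number of its roots, so $\dim K\le\dim G$.

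\medskip\noindent{\bf Verifying the claim.} The only type of $1$ is $1$, so let $C=\langle c\rangle$ have order $\ell$. Coefficients are in $\F_\ell$. Consider the non-compact manifold $Y:=\tM/A$. It is a fiber bundle over $G_0/A$ with $(n-2)$-connected fiber $X$, and $\tM\to Y$ is the pullback of $G_0\to G_0/A$. By Lemma~\ref{le:weyl}$(d)$, the map $H^*(BA)\to H^*(Y)$ is onto in degrees $\le n-2$ and kills the invariant polynomials of positive degree.

Since $C$ commutes with $A$, this map lifts to the ring homomorphism
\[
\theta\colon\ H^*(BA)\to H^*(Y_C)
\]
induced by the principal $A$-bundle $\tM_C\to Y_C$. The group $\Phi\cap G_0$ normalizes $A$ and commutes with $C$. It therefore acts on $Y_C$ over $BC$, and $\theta$ is equivariant, the action on $H^*(BA)$ being through $W$.

We have $H^*(BC)=\F_\ell[u,v]/(u^2)$ with $\deg u=1$ and $v$ the Bockstein of $u$. Let $b_j$ be the monomial of degree $j$. Take a homogeneous $I\in\mathcal P^W$ of polynomial degree $d$, where $1\le d\le|W|$; then $2d\le n-2$. In the Serre spectral sequence of $Y_C\to BC$, the rows up to $n-2$ are spanned by the permanent cycles $\theta(z)b_j$. Since $\theta(I)$ restricts to zero on $Y$, we can write
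\begin{equation}\label{eq:rel}
\theta(I)=\sum_{j=1}^{2d}\theta(z_j)\,b_j,\qquad z_j\in H^{2d-j}(BA).
\end{equation}
Averaging over $\Phi\cap G_0$, whose order is prime to $\ell$, we may assume that every $z_j$ is $W$-invariant. Let $\bar z_j\in\mathcal P^W$ be the reduction of $z_j$ modulo the ideal generated by $H^1(BA)$.

A type $a$ of $c$ gives a $C$-fixed point of $Y$, and so a section $BC\to Y_C$. Over this section the $A$-bundle is the one defined by the homomorphism $c\mapsto a$. Restrict~\eqref{eq:rel} to the section and set $u=0$, $v=1$. The result is
\[
I(a)=\sum_{i=1}^{d}\bar z_{2i}(a).
\]
The invariant polynomials $\bar z_{2i}$ have degree $d-i<d$, and they do not depend on $a$. By induction on $d$, every invariant polynomial of degree $\le|W|$ is constant on the set of types of $c$. Lemma~\ref{le:weyl}$(b)$ now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}: maximality]
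Suppose that the action extends to a faithful action of a compact Lie group $K\supset G$. By the dimension bound, $K_0=G_0$. So $K$ acts on the orbifold $M/G_0=X/\Lambda$ by homeomorphisms. It preserves the singular set, which consists of the non-free $G_0$-orbits.

\medskip\noindent{\bf The action on the orbit space.} The kernel of $\pi_1(M)\to\Lambda$ is the image of $\pi_1(G_0)$, so $K$ preserves it and acts on $\Lambda$ by outer automorphisms. The free factors $\Lambda_0$, $\varphi\Gamma_i\varphi^{-1}$ and $\varphi\Pi\varphi^{-1}$ in~\eqref{eq:free} are one-ended. By the Kurosh subgroup theorem, $K$ permutes their conjugacy classes. The copies of $\Pi$ are permuted among themselves, since the other factors are virtually abelian.

An element $\varphi\in R\subset G$, acting on $M$, has the lift $(g,x)\mapsto(\varphi g\varphi^{-1},\varphi x)$ to $\tM$. This lift induces conjugation by $\varphi$ on $\Lambda$. Hence $G$ is already transitive on the conjugacy classes of the copies of $\Pi$, and
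\[
K=GK',
\]
where $K'\supset G_0$ is the stabilizer of the class of $\Pi$. We must show that $K'=G_0$.

Let $q\colon\Lambda\to\Pi$ kill all the other factors. The group $K'$ preserves $\ker q$. By Lemma~\ref{le:lift} it acts on $\tM/\ker q$, commuting with $\Pi$ and extending the standard action of $G_0$. So the finite group $K'/G_0$ acts on the principal $\Pi$-bundle
\[
X/\ker q\longrightarrow X/\Lambda.
\]
This bundle is classified by the degree-one collapse $X/\Lambda\to Q$, and hence is $p$-essential for every prime $p$.

Suppose that some $c\in K'/G_0$ acts on $X/\Lambda$ with prime order $p$. Then $c^p$ acts upstairs as a central element of $\Pi$, hence trivially. Lemma~\ref{le:ess}$(a)$ produces an element of order $p$ in $\Pi$, which is impossible. Therefore $K'$ preserves every $G_0$-orbit.

\medskip\noindent{\bf The action along the orbits.} Let $k\in K'$. A lift $\tilde k$ to $\tM$ induces a homeomorphism of $X$ preserving each $\Lambda$-orbit. On the connected dense set where $\Lambda$ acts freely this homeomorphism is a deck transformation, so it is an element of $\Lambda$. We may thus choose $\tilde k$ to cover the identity of $X$. Then $\tilde k$ commutes with $\Lambda$, because $\Lambda$ acts faithfully on $X$, and
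\[
\tilde k(g,x)=\big(kgk^{-1}h(x),\,x\big)
\]
for a continuous map $h\colon X\to G_0$. The elements
\[
e(x):=h(x)^{-1}k\in K
\]
have three properties.
\begin{enumerate}[$(i)$]\itemsep=0pt
\item \emph{$e(x)$ fixes $[1,x]\in M$.} This is immediate.
\item \emph{The $e(x)$ have finite order and are all conjugate under $G_0$.} Let $m=|K/G_0|$. For generic $x$ the stabilizer of $[1,x]$ in $G_0$ is trivial, so $e(x)^m=1$. By continuity this holds for all $x$. The solutions of $e^m=1$ in $K$ form finitely many $G_0$-conjugacy classes, each of them compact, and $X$ is connected.
\item \emph{$e(x)$ centralizes $\rho(\Lambda_x)$.} If $\gamma\in\Lambda$ fixes $x$, evaluating $\tilde k\gamma=\gamma\tilde k$ at $(1,x)$ gives $k\rho(\gamma)^{-1}k^{-1}h(x)=h(x)\rho(\gamma)^{-1}$.
\end{enumerate}

Put $e:=e(x_0)$. By $(iii)$ it centralizes the subgroup $\Phi_0\cap G_0\supset A$ of $G_0$. No root is trivial on $A$, so $T$ is the identity component of $Z_{G_0}(A)$, and $e$ normalizes $T$. It acts on the cocharacter lattice with finite order, and trivially modulo $\ell$. By Minkowski's lemma it acts trivially. An automorphism of $G_0$ fixing $T$ pointwise is conjugation by an element of $T$, so $e$ acts on $G_0$ as conjugation by some $t\in T$. Since $t$ centralizes $\Phi\cap G_0$, it is fixed by $W$.

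Let $1\le i\le s$. By $(ii)$, $e(x_i)$ acts on $G_0$ as conjugation by a $G_0$-conjugate $t_i$ of $t$. By $(iii)$ and~\eqref{eq:cent}, $t_i\in\ker\alpha_i\subset T$. Elements of $T$ that are conjugate in $G_0$ are conjugate under $W$, so $t_i=t$. Thus every root is trivial on $t$, and $e$ centralizes $G_0$.

Now $(ii)$ gives $e(x)=e$ for all $x$, and $(i)$ shows that $e$ fixes every point $g[1,x]$ with $g\in G_0$. These are all the points of $M$. Hence $e=1$ and $k\in G_0$.
\end{proof}

\subsection{Antecedents and limitations}

Restricting actions by lifting them to coverings and mapping to aspherical spaces goes back to Borel and Conner--Raymond~\cite{cr}. Lemma~\ref{le:ess} is a variant of arguments of Donnelly--Schultz~\cite{ds} and Browder--Hsiang~\cite{bh}, and connected sums were used to destroy finite symmetry by Bloomberg~\cite{bloom}. Evaluating equivariant relations at fixed points, as in Claim~\ref{cl:types}, follows Quillen~\cite{quil} and Hsiang~\cite{hsiang}; for flag manifolds compare~\cite{haus}. What is added here is the use of torsion in the deck group to make the Weyl group of $G$ constrain all other actions.

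Theorem~\ref{th:max} does not assert that every compact Lie group acting faithfully on $M$ \emph{embeds} in $G$. We do not know whether this can be arranged for general $G$. Nor do we know whether $M$ can always be taken simply connected, and we have not tried to make $n$ small.

\begin{Remark}
A proof of the Hilbert--Smith conjecture is announced in the preprint~\cite{hs}. Granting it, every compact group of homeomorphisms of $M$ is a Lie group. Then $G$ is a maximal compact subgroup of the homeomorphism group of $M$, and every $G$-invariant distance inducing the topology has isometry group $G$. Nothing else in this paper depends on~\cite{hs}.
\end{Remark}

\section{Isospectral families}\label{se:iso}

Here ``isospectral'' refers to the Laplacian on functions, with multiplicities.

\begin{Theorem}\label{th:family}
Let $V_0$ be a finite-dimensional orthogonal representation of a compact Lie group $G$. There are a lens space $M$ with a faithful smooth $G$-action and a smooth family of metrics $g_v$, $v\in V_0$, such that
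\begin{itemize}\itemsep=0pt
\item the $g_v$ are mutually isospectral;
\item the isometries $(M,g_v)\to(M,g_{v'})$ are exactly the elements $\gamma\in G$ with $\gamma v=v'$.
\end{itemize}
The whole family can be chosen in any $C^\infty$ neighborhood of the metric of constant curvature $1$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $G=G_1\times\dots\times G_r$. Every closed subgroup of $G$ is the stabilizer of a vector in some orthogonal representation~\cite[Section~0.5]{bred}. Taking a direct sum, we find $V_0$ containing vectors with stabilizers $G_1,\dots,G_r$. Join these vectors by a smooth path and apply Theorem~\ref{th:family}.
\end{proof}

Isospectrality will come from the torus method of Gordon~\cite{gordon}, in the form given to it by Schueth~\cite{schueth}. That method leaves a torus in the isometry group, which we will remove by a finite quotient. To determine the isometries we use the following form of Ebin's slice theorem~\cite{ebin}, for which we include a proof.

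\begin{Lemma}\label{le:slice}
Let $(S,g_0)$ be a closed connected Riemannian manifold with isometry group $K$, and let $E$ be a finite-dimensional representation of $K$. Let $g_e$, $e\in E$, be a smooth $K$-equivariant family of metrics through $g_0$, with derivative $\dot g$ at $0$. Suppose that $\dot g(e)$ is a Lie derivative $\Lie_\xi g_0$ only when $e=0$. Then, for all $e,e'$ in some neighborhood of $0$, the isometries $(S,g_e)\to(S,g_{e'})$ are exactly the $k\in K$ with $ke=e'$.
\end{Lemma}
\begin{proof}
The family is injective near $0$, so it suffices to show that these isometries lie in $K$. Suppose instead that $\phi_i^*g_{e_i'}=g_{e_i}$, with $e_i,e_i'\to0$ and $\phi_i\notin K$. Isometries intertwine exponential maps, so a subsequence of the $\phi_i$ converges in $C^\infty$ to an element of $K$.

Compose $\phi_i$ with an element of $K$, changing $e_i'$ accordingly. In this way we can arrange that $\phi_i(x)=\exp_x\xi_i(x)$ for non-zero vector fields $\xi_i\to0$. By the implicit function theorem on $K$, we can also arrange that $\xi_i$ is $L^2$-orthogonal to the Killing fields of $g_0$.

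At each point, $\phi_i^*g_{e_i'}-g_{e_i}$ is a smooth function of $(\xi_i,\nabla\xi_i,e_i'-e_i,e_i)$, and this function vanishes when its first three arguments do. Hence
\[
\big\|\Lie_{\xi_i}g_0+\dot g(e_i'-e_i)\big\|_{L^2}=o\big(\|\xi_i\|_{H^1}+|e_i'-e_i|\big).
\]
By Korn's inequality, $\xi\mapsto\Lie_\xi g_0$ is bounded below as a map to $L^2$ from the $H^1$ fields orthogonal to the Killing fields. Its range is therefore closed. By elliptic regularity and the hypothesis, this range meets the finite-dimensional space $\dot g(E)$ only in $0$. So $(\xi,e)\mapsto\Lie_\xi g_0+\dot g(e)$ is bounded below as well, a contradiction.
\end{proof}

\begin{Lemma}\label{le:sphere}
Let $U$ be a compact Lie group with a non-trivial finite cyclic central subgroup $C_0$. There is a unitary representation of $U$, with unit sphere $S$, such that
\begin{itemize}\itemsep=0pt
\item $C_0$ acts freely on $S$;
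\item $S$ contains a free $U$-orbit of codimension $\ge2$;
\item there are metrics on $S$ with isometry group exactly $U$ arbitrarily close to the round one.
\end{itemize}
\end{Lemma}
\begin{proof}
Fix a faithful character of $C_0$. Its isotypic component in $L^2(U)$ is a faithful representation of $U$. By the chain condition it contains a faithful finite-dimensional subrepresentation $V_1$. Let $S$ be the unit sphere of $V_1\otimes_\R\R^k$ for large $k$. Then $C_0$ acts freely, and a point whose $k$ components span $V_1$ over $\R$ has a free $U$-orbit.

An orthogonal map preserving every $U$-orbit preserves each subspace $V_1\otimes x$, so it has the form $h\otimes1$. Applying it to a point whose components span $V_1$ shows that $h\in U$. By the chain condition, $U$ is already the group of orthogonal maps preserving each of finitely many orbits. Choose a smooth invariant function $f$ on $S$ whose positive local maxima occur exactly on these orbits, with a different value on each. The stabilizer of $f$ in the orthogonal group is then $U$.

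Expand $f$ in spherical harmonics. The term of degree $1$ vanishes, since $U$ fixes no vector. By the chain condition, for some $d$ the sum $f'$ of the terms of degrees $2,\dots,d$ still has stabilizer $U$. Let $E$ be the space of all harmonics of those degrees, and put $g_e=\exp(e)\,g_{\rm round}$. A tensor $e\,g_{\rm round}$ is a Lie derivative of $g_{\rm round}$ only along a conformal vector field, in which case $e$ is a harmonic of degree $1$. So Lemma~\ref{le:slice} applies, and $\Isom(g_{\varepsilon f'})=U$ for small $\varepsilon\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}: construction]
Regard $V:=(V_0\oplus\R)\otimes\C$ as a real Euclidean space. The group $G$ acts on it through $\SO(V)$. Let $r_v$ be the complexified orthogonal reflection that negates the vector $(v,1)$, and put $J_v:=i\,r_v$. Then $J_v$ is orthogonal, $v\mapsto J_v$ is injective, and
\[
J_v^2=-1,\qquad \gamma J_v\gamma^{-1}=J_{\gamma v}.
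\]

Let $\zeta=e^{2\pi i/6}$, and let $T$ now denote the $2$-torus $\C/\Z[\zeta]$, with Lie algebra $\mathfrak t$. Let $C=\langle\sigma\rangle$ be cyclic of order $36$. We let $\sigma$ act on $T$ by multiplication by $\zeta$, and on $6$-tuples by the shift $(\sigma w)_k=w_{k-1}$, $k\in\Z/6$. Set
\[
U:=G\times\big((\SO(V)^6\times T)\rtimes C\big),\qquad C_0:=\langle\sigma^6\rangle.
\]
Since $1-\zeta$ is a unit of $\Z[\zeta]$, the only point of $T$ fixed by $\sigma$ is $0$. Therefore
\begin{equation}\label{eq:norm}
N_U(C)=G\times\SO(V)\times C,
\end{equation}
with $\SO(V)$ embedded diagonally.

Take $S$ as in Lemma~\ref{le:sphere}, with a nearly round metric $h_0$ whose isometry group is $U$. Every non-trivial subgroup of $C$ meets $C_0$ non-trivially. So $C$ acts freely on $S$, and $M:=S/C$ is a lens space.

The group $U$ acts on $\mathcal W:=\End_\R(V)^6$ as follows: $T$ acts trivially, $\sigma$ shifts, and $(\gamma,a)\in G\times\SO(V)^6$ sends $(w_k)$ to $(a_kw_k\gamma^{-1})$. Choose a tube $U\times B\subset S$ around a free orbit, where $B$ is an open ball. Choose also a basis $(w^b)$ of $\mathcal W^*$ and compactly supported $1$-forms $\eta_b$ on $B$. The formula
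\[
\theta(w):=\sum_b w^b(u^{-1}w)\,\eta_b\qquad\text{on }\{u\}\times B
\]
defines a $U$-equivariant linear map $\theta$ from $\mathcal W$ to the $1$-forms on $S$. Here the $\eta_b$ are pulled back from $B$, and $\theta(w)$ is zero outside the tube. The forms $\theta(w)$ are $T$-invariant and vanish on vectors tangent to the $T$-orbits.

Let $E:=\Hom(\mathfrak t^*,\mathcal W)$. For $j\in E$ define a $\mathfrak t$-valued $1$-form $\lambda_j$ by $\mu\circ\lambda_j=\theta(j(\mu))$, $\mu\in\mathfrak t^*$. Composing $\lambda_j$ with the infinitesimal action of $\mathfrak t$ gives an endomorphism $N_j$ of $TS$ with $N_j^2=0$. Put
\[
h_j(x,y):=h_0(x+N_jx,\,y+N_jy).
\]
This is a $U$-equivariant family of $T$-invariant metrics, all with the same volume form.

\begin{Claim}\label{cl:trans}
For a suitable choice of the $\eta_b$, the family $h_j$ satisfies the hypothesis of Lemma~\ref{le:slice}.
\end{Claim}

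To see this, let $\Omega\subset S$ be the open set where $T$ acts freely; the manifold $\Omega/T$ is connected. A $T$-invariant metric determines a metric on $\Omega/T$ and a connection form on $\Omega$. If $h_0$ gives $(\bar h,\omega)$, then $h_j$ gives $(\bar h,\omega+\lambda_j)$.

Suppose that $\dot h(j)=\Lie_\xi h_0$. After averaging, $\xi$ is $T$-invariant. It then descends to a Killing field $\bar\xi$ of $\bar h$, and $\lambda_j=\Lie_\xi\omega$. The curvature $d\omega$ descends to $\Omega/T$, so $d\lambda_j=\Lie_{\bar\xi}\,d\omega$. Killing fields of $\bar h$ form a finite-dimensional space. Hence all the forms $d\theta(j(\mu))$ lie in a finite-dimensional space $\mathcal F$ that does not depend on the $\eta_b$.

Since $\dim B\ge2$, we can choose more than $\dim\mathcal F$ systems $(\eta_b)$ so that all the forms $d\eta_b$ together are linearly independent. The corresponding maps $d\circ\theta$ are injective, and their images are independent. One of these images meets $\mathcal F$ only in $0$. For that choice we get $j=0$, which proves the claim.

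\medskip
Finally, use orthonormal coordinates $\mu=(\mu_1,\mu_2)$ on $\mathfrak t^*$ and define
\[
q_v(\mu):=\mu_1\,\mathrm{id}_V+\mu_2J_v,\qquad
j_v(\mu):=\varepsilon\big(q_v(\sigma^{-k}\mu)\big)_{k\in\Z/6}.
\]
Each $j_v\in E$ is fixed by $\sigma$, so $h_{j_v}$ descends to a metric $g_v$ on $M$. The $J_v$ are uniformly bounded. We can therefore choose $\varepsilon>0$ so small that Lemma~\ref{le:slice} applies to all the $j_v$ at once, and that all $h_{j_v}$ are as close to $h_0$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}: isometries]
Isometries $(M,g_v)\to(M,g_{v'})$ correspond to isometries $(S,h_{j_v})\to(S,h_{j_{v'}})$ that normalize $C$, taken modulo $C$. By Lemma~\ref{le:slice} and~\eqref{eq:norm}, these are the pairs $(\gamma,a)\in G\times\SO(V)$ with
\[
a\,q_v(\mu)\,\gamma^{-1}=q_{v'}(\mu)\qquad\text{for all }\mu.
\]
For $\mu=(1,0)$ this says $a=\gamma|_V$. For $\mu=(0,1)$ it then says $J_{\gamma v}=J_{v'}$, that is, $\gamma v=v'$. This is the required description, with $G$ acting faithfully on $M$ through $\gamma\mapsto(\gamma,\gamma|_V)$.
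\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}: spectra]
Decompose $L^2(S;\C)$ into $T$-weight spaces $\mathcal H_\mu$, where $\xi\in\mathfrak t$ differentiates functions in $\mathcal H_\mu$ by the factor $i\mu(\xi)$. The Laplacian of each $h_{j_v}$ preserves this decomposition and commutes with $C$. The group $C/C_0$ permutes the non-zero weights freely. Consequently, compatibly with all these Laplacians,
\[
L^2(M;\C)\cong\mathcal H_0^{\,C}\oplus\bigoplus_{\mu}\mathcal H_\mu^{\,C_0},
\]
where $\mu$ runs over representatives for the orbits of non-zero weights.

Since $(1+N_j)^{-1}=1-N_j$, a smooth $f\in\mathcal H_\mu$ has Dirichlet energy
\begin{equation}\label{eq:energy}
\int_S|df|^2_{h_j}=\int_S\big|df-i f\,\theta(j(\mu))\big|^2_{h_0}.
\end{equation}
For $\mu=0$ this does not depend on $j$. For $\mu\ne0$, the operator $q_v(\mu)/|\mu|$ has the form $\exp(tJ_v)$ and so lies in $\SO(V)$. Thus, given $v$, $v'$ and $\mu\ne0$, there is $a\in\SO(V)^6$ with
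\[
a\cdot j_v(\mu)=j_{v'}(\mu).
\]
This $a$ is an isometry of $h_0$, and it commutes with $T$ and $C_0$. It therefore acts unitarily on $\mathcal H_\mu^{C_0}$. By the equivariance of $\theta$, it carries the form~\eqref{eq:energy} for $j_v$ to the one for $j_{v'}$. So the Laplacians of $g_v$ and $g_{v'}$ are unitarily equivalent on every summand.
\end{proof}

\begin{Remark}
The torus $T$ still acts isometrically on the universal cover, so the metrics $g_v$ have local Killing fields even when $\Isom(g_v)$ is trivial. We do not know whether Theorem~\ref{th:B} holds with a simply connected manifold in place of the lens space.
\end{Remark}

\end{document}
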